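\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thermalization in Quantum Fluids of Light beyond the Convection-Diffusion Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expanding the Maxwell--Boltzmann equation for cavity photons or polaritons in the largest energy $\hbar\omega_M$ exchanged with the bath gives a local convection-diffusion equation.
We avoid this expansion by finding an exact nonlocal convection-diffusion equation that obeys a maximum principle.
For a two-dimensional gas with a flat bath spectrum and $\hbar\omega_M\le k_BT$, we prove that states arbitrarily far from equilibrium approach the Bose--Einstein distribution at a rate proportional to $\ln\cosh(\hbar\omega_M/4k_BT)$.
The rate and the prefactor of our bound are both optimal, and neither depends on the Reynolds number.
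The bound extends to pumped, lossy cavities and to any $\omega_M$.
We also prove that the Bateman--Burgers equation is accurate to order $\omega_M^2$ uniformly in time, and we obtain the complete relaxation spectrum for $\omega_M=\infty$.
For an Ohmic bath, the relaxation gap is instead exponentially small in the Reynolds number.
\end{abstract}

\maketitle

\section{Introduction}

Photons and polaritons in a cavity reach a Bose--Einstein distribution by exchanging energy with a thermal bath.
Shishkov, Panyukov, Andrianov, and Zasedatelev~\cite{Shishkov} expanded the Maxwell--Boltzmann equation for this process to second order in the bath cutoff $\omega_M$.
They obtained a convection-diffusion equation, solved it in two dimensions, and observed in plots of the solution that the approach to equilibrium hardly depends on the Reynolds number $Re$.
The error of the expansion was not estimated.
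This matters at large $Re$, where the equilibrium distribution varies on the energy scale $k_BTe^{-Re}$, which falls below $\hbar\omega_M$.

Local equations of this type go back to Kompaneets~\cite{Kompaneets}.
Cole--Hopf solutions~\cite{Wolschin,Canizo}, exponential relaxation~\cite{Canizo}, and comparison principles~\cite{Ballew} are known for them.
For nonlocal equations of bosons in a bath, the closest results we know are convergence to equilibrium and a Kompaneets limit for Compton scattering~\cite{Escobedo}, and exponential relaxation near equilibrium, with a gap that is lost at the critical density~\cite{Mouhot}.
In this work we treat the unexpanded equation of Ref.~\cite{Shishkov} and determine its worst-case relaxation exactly, at every $Re$ and arbitrarily far from equilibrium.

\section{Kinetics of the Bose gas}

We measure energies by $x=\hbar(\omega_k-\omega_{\bf 0})/k_BT$ and put $\eps=\hbar\omega_M/k_BT$ and $b(u)=(e^u-1)^{-1}$.
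Two modes separated by $u<\eps$ are coupled by a downward rate $\Gamma[1+b(u)]$ and an upward rate $\Gamma b(u)$~\cite{Shishkov}.
The number of modes in $dx$ is $G\,g(x)\,dx$, with a constant $G$, and the unit of time is $(\Gamma G)^{-1}$.
For an occupation $n(x,t)\ge0$, the net current from energy $y$ to energy $z<y$ is
\begin{equation}\label{pair}
j_n(z,y)=(1+b)\,n(y)-b\,n(z)+n(y)n(z),
\end{equation}
where $b=b(y-z)$.
The continuous Maxwell--Boltzmann equation, Eq.~(6) of Ref.~\cite{Shishkov}, reads
\begin{multline}\label{MB}
\partial_tn(x)=\int_x^{x+\eps}g(y)j_n(x,y)\,dy\\
-\int_{(x-\eps)_+}^xg(z)j_n(z,x)\,dz-\gamma n+P .
\end{multline}
Here $(x)_+=\max(x,0)$, the pump is $P(x,t)\ge0$, and the loss rate $\gamma\ge0$ is the same for all modes.
The expansion of Ref.~\cite{Shishkov} replaces $n$ by a solution $\rho$ of
\begin{equation}\label{local}
\partial_t\rho=\frac{\eps^2}{2g}\,\partial_x\big[g^2(\partial_x\rho+\rho+\rho^2)\big]-\gamma\rho+P
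\end{equation}
with no flux at $x=0$.

We work instead with the population above the energy $x$,
\begin{equation}
V(x,t)=\int_x^\infty g\,n\,dy,\qquad V_P(x,t)=\int_x^\infty gP\,dy .
\end{equation}
It changes through jumps across $x$, that is, through pairs in $\Omega_x=\{0<z<x<y<z+\eps\}$:
\begin{gather}
\partial_tV=-J_n-\gamma V+V_P,\label{Veq}\\
J_n(x)=\iint_{\Omega_x}g(z)g(y)j_n(z,y)\,dz\,dy .\nonumber
\end{gather}
Let $\rho$ be any reference profile such that
\begin{equation}\label{adm}
0\le\rho(y)\le b(\min\{y,\eps\}).
\end{equation}
The zero profile and all Bose--Einstein distributions qualify, and they have $j_\rho=0$.
Put $\delta=g(n-\rho)$ and $W(x)=\int_x^\infty\delta\,dy$.
We split the difference of the stimulated terms as $n(z)[n-\rho](y)+\rho(y)[n-\rho](z)$.
This gives $J_n-J_\rho=\cJ[W]$, where
\begin{multline}\label{calJ}
\cJ[W](x)=\iint_{\Omega_x}\Big\{g(z)[1+b+n(z)]\,\delta(y)\\
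-g(y)[b-\rho(y)]\,\delta(z)\Big\}\,dz\,dy .
\end{multline}
We regard $n$ and $\rho$ in the square brackets as given coefficients.
Then $\cJ$ is a linear operator acting on $W$ through $\delta=-\partial_xW$.
For a Bose--Einstein reference, Eq.~(\ref{Veq}) becomes
\begin{equation}\label{exact}
\partial_tW=-\cJ[W]-\gamma V+V_P .
\end{equation}
This is the exact counterpart of Eq.~(\ref{local}).

\section{General properties of the exact equation}

The coefficients of $\delta(y)$ and $-\delta(z)$ in Eq.~(\ref{calJ}) are
\begin{align*}
A_x(y)&=\int_{(y-\eps)_+}^xg(z)[1+b(y-z)+n(z)]\,dz,\\
B_x(z)&=\int_x^{z+\eps}g(y)[b(y-z)-\rho(y)]\,dy .
\end{align*}
They are set to zero for $y>x+\eps$ and $z<x-\eps$, respectively.
Both integrands are nonnegative, the second one by Eq.~(\ref{adm}).
As $y$ grows, the integrand and the range of $A_x$ both shrink, so $A_x$ is nonincreasing.
In the same way $B_x$ is nondecreasing.
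Integration by parts gives
\begin{multline}\label{parts}
\cJ[W](x)=\int_{y>x}[W(x)-W(y)]\,\big(-dA_x(y)\big)\\
+\int_{0<z<x}[W(x)-W(z)]\,dB_x(z)\\
+\nu(x)[W(x)-W(0)],
\end{multline}
where $\nu(x)=B_x(0)$.
For $\eps=\infty$ the first integral includes an atom at $y=\infty$.

All weights in Eq.~(\ref{parts}) are nonnegative, however large $n$ is.
Suppose that $W\le\overline W+\zeta$ everywhere, for a constant $\zeta$, with equality at $x$.
Applying Eq.~(\ref{parts}) to $\overline W+\zeta-W$, we obtain the maximum principle
\begin{equation}\label{contact}
\cJ[W]\ge\cJ[\overline W]+\nu\,[\overline W(0)+\zeta-W(0)]\quad\text{at }x .
\end{equation}
It holds for any dimension and dispersion for which the integrals converge.

Monotonicity of this kind, combined with exponential test functions, is a known route to sharp rates for linear Markov processes~\cite{Siegmund,Lund}.
The splitting in Eq.~(\ref{calJ}) makes it available for the nonlinear equation~(\ref{MB}).

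\section{2D Bose gas with parabolic dispersion}

For $\omega_k=\omega_{\bf0}+\alpha k^2$ in an area $S$, we have $g=1$ and $G=Sk_BT/4\pi\hbar\alpha$.
The Reynolds number $Re=N/G$ of Ref.~\cite{Shishkov} is $R(t)=V(0,t)$.
It obeys $\dot R=\Pi-\gamma R$, where $\Pi(t)=V_P(0,t)$.
The Bose--Einstein state with Reynolds number $r$ is
\begin{gather}
n_r(x)=\Big[\frac{e^x}{1-e^{-r}}-1\Big]^{-1},\nonumber\\
V_r(x)=-\ln\big[1-(1-e^{-r})e^{-x}\big].
\end{gather}
Throughout, $n(\cdot,0)\ge0$ belongs to $X=L^2(e^xdx)$, and $P$ is continuous in time with values in $X$.
This allows seeds of any height and any nonzero width.
Equation~(\ref{MB}) then has a unique global solution (see Appendix~\ref{app:sol}).
We define
\begin{equation}
\lambda(\eps)=\int_0^\eps\tanh\frac u4\,du=4\ln\cosh\frac\eps4 ,
\end{equation}
and put $\ell=\min\{\eps,1\}$ and $\kappa=\lambda(\ell)$.

\subsection{Accuracy of the Bateman--Burgers equation}

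For $g=1$, Eq.~(\ref{local}) is the Bateman--Burgers equation with drift, loss, and pump.
Let $\rho\ge0$ be a classical solution on a time interval, possibly infinite, on which
\begin{equation}\label{M}
|\partial_x^i\rho|\le Me^{-x/2},\qquad i=0,1,2,3 .
\end{equation}
Let $n$ solve Eq.~(\ref{MB}) with the same initial state, pump, and loss.
If $\eps\le\min\{1,1/(4M)\}$, then on the whole interval
\begin{equation}\label{error}
\Big|\int_x^\infty(n-\rho)\,dy\Big|\le C_M\,\eps^2e^{-x/2},
\end{equation}
where $C_M$ depends only on $M$ (see Appendix~\ref{app:error}).

For $\gamma=P=0$, every smooth seed with compact support in $(0,\infty)$ satisfies Eq.~(\ref{M}) for all times.
The local equation is therefore justified uniformly in time.
However, $M$ is at least $e^{Re}-1$, the equilibrium occupation at $x=0$.
Large Reynolds numbers require a direct treatment of Eq.~(\ref{MB}).

\subsection{Thermalization at any Reynolds number}

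Suppose that for some $x_0\ge\ell/2$ and all $x$ and $t$,
\begin{align}\label{data}
V(x,0)&\le R(0)\,e^{(x_0-x)/2},\nonumber\\
V_P(x,t)&\le\Pi(t)\,e^{(x_0-x)/2}.
\end{align}
This holds whenever the seed and the pump lie below the energy $x_0$, whatever their shapes and intensities.
Let $F=\max\{\gamma R(0),\sup_t\Pi(t)\}$.
Then, for every $0<\eps\le\infty$ and all $x,t\ge0$,
\begin{multline}\label{main}
\big|V(x,t)-V_{R(t)}(x)\big|\\
\le e^{(x_0-x)/2}\Big[R(0)\,e^{-\kappa t}+\frac{2F}{\kappa}\Big].
\end{multline}
This is our main result (see Appendix~\ref{app:main}).

In the conservative case, $\gamma=P=0$, with $\eps\le1$, the bound cannot be improved.
Fix any $R>0$ and $t\ge0$, and take the supremum over all initial states that satisfy Eq.~(\ref{data}).
Then
\begin{equation}\label{sharp}
\sup_{n(\cdot,0)}\ \sup_{x}\ e^{x/2}\,\frac{|V(x,t)-V_R(x)|}{R}=e^{x_0/2-\lambda(\eps)t}.
\end{equation}
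The Reynolds number does not appear on the right.
The universality suggested in Ref.~\cite{Shishkov} is thus an exact property of the unexpanded equation, in the distance used in Eq.~(\ref{sharp}).

In physical units the rate is
\begin{equation}
4\Gamma G\,\ln\cosh\frac{\hbar\omega_M}{4k_BT}=\Gamma G\Big(\frac{\eps^2}8-\frac{\eps^4}{768}+\dots\Big).
\end{equation}
The first term is the decay rate $v^2/4D$ of the slowest modes of the local equation, in the notation of Ref.~\cite{Shishkov}.

Under steady pumping, $\Pi=\gamma R$, Eq.~(\ref{main}) bounds the late-time deviation per particle by $2(\gamma/\kappa)e^{(x_0-x)/2}$.
The condition $\gamma\ll\kappa e^{-x_0/2}$ therefore guarantees thermalization at every pump power.

\subsection{Relaxation spectrum}

In this subsection $\gamma=P=0$, $R>0$, and $\delta=n-n_R$.
We label each mode by its relative equilibrium occupation,
\begin{equation}
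\sigma=n_R(x)/n_R(0)\in(0,1),
\end{equation}
and define $\psi$ by $\delta\,dx=\psi\,|d\sigma|$.
Equation~(\ref{MB}) becomes exactly (see Appendix~\ref{app:spec})
\begin{multline}\label{psi}
\partial_t\psi(\sigma)=\int_{|x-x'|<\eps}\Big[\frac{\psi(\sigma')-\psi(\sigma)}{|\sigma-\sigma'|}\\
+\mathrm{sgn}(\sigma-\sigma')\,\psi(\sigma)\psi(\sigma')\Big]d\sigma' ,
\end{multline}
where $x$ and $x'$ are the energies labeled by $\sigma$ and $\sigma'$.
The linear part $\cL$ is self-adjoint in $L^2(0,1)$.
Its gap $\Lambda$ on the states with $\int\psi\,d\sigma=0$ satisfies
\begin{equation}\label{gap}
\kappa\le\Lambda\le\min\{\lambda(\eps),2\}\quad\text{for every }Re .
\end{equation}
In particular, $\Lambda=4\ln\cosh(\eps/4)$ for $\eps\le1$, and nothing happens to the gap at $Re=1$.

For $\eps=\infty$ the Reynolds number drops out of the nonlinear equation~(\ref{psi}) altogether.
In this case $\cL$ is the operator diagonalized by Tuck in slender-body theory~\cite{Tuck,Gotz}.
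The relaxation modes are the Legendre polynomials $\psi=P_m(2\sigma-1)$, and their rates are
\begin{equation}\label{harm}
\Lambda_m=2\Big(1+\frac12+\dots+\frac1m\Big),\qquad m\ge1 .
\end{equation}

The gap also governs states far from equilibrium.
For every $0<\eps\le\infty$ and every initial state in $X$,
\begin{equation}\label{chi}
\|\psi(t)\|_2\le e^{2R(x_0+2)/\kappa}\,\|\psi(0)\|_2\,e^{-\Lambda t},
\end{equation}
with $x_0$ as in Eq.~(\ref{data}).
Thus the occupations themselves converge at the linear rate.

These properties depend on the bath.
Let the rates be multiplied by $w(|x-x'|)$, with $0\le w(u)\le w_1u$, as for an Ohmic or super-Ohmic bath.
The gradient expansion again gives Eq.~(\ref{local}), with $\eps^2/2$ replaced by $\int_0^\eps uw(u)\,du$.
It therefore still predicts a rate independent of $Re$.
The true gap, however, obeys
\begin{equation}\label{ohmic}
\Lambda\le\frac{12\,w_1\,Re}{e^{Re}-1}.
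\end{equation}
A related slowing down of degenerate excitons was found in Ref.~\cite{Ivanov} under a quasi-equilibrium assumption.
Equation~(\ref{ohmic}) shows that the local equation alone cannot decide whether thermalization is universal.

\section{Conclusion}

We have replaced the local convection-diffusion approximation by an exact equation with a maximum principle.
In two dimensions it yields an error bound for the Bateman--Burgers equation, a thermalization estimate that includes pump and loss, and the exact relaxation rate for $\hbar\omega_M\le k_BT$ and for $\omega_M=\infty$.
The rate is independent of the Reynolds number for a flat bath and collapses for an Ohmic one.

Like Ref.~\cite{Shishkov}, we use the continuous kinetic equation, so fluctuations and the discreteness of the lowest modes are not described.
Our estimates also assume a mode-independent loss.
For $k_BT<\hbar\omega_M<\infty$ we have only the two-sided bound~(\ref{gap}) on the gap, and we have not determined rates in other dimensions.

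\appendix
\onecolumngrid

\section{Solutions of the kinetic equation}\label{app:sol}

For $g=1$, Eq.~(\ref{MB}) is $\partial_tn=\cL_0n+nI[n]-\gamma n+P$, where
\begin{equation}
I[n](x)=\int_x^{x+\eps}n\,dy-\int_{(x-\eps)_+}^xn\,dz .
\end{equation}
Put $\sigma=e^{-x}$ and $n=\sigma\psi$, so that $\|n\|_X=\|\psi\|_2$.
The linear operator $-\cL_0$ is then the nonnegative self-adjoint operator of the closed Markov form
\begin{equation}\label{form}
\mathcal E(\psi)=\frac12\iint_{|x-x'|<\eps}\frac{[\psi(\sigma)-\psi(\sigma')]^2}{|\sigma-\sigma'|}\,d\sigma\,d\sigma' ,
\end{equation}
taken on its maximal domain.
It is the strong resolvent limit of the bounded operators obtained by deleting ever shorter jumps.
The algebraic changes of variables in this paper are valid for those operators and pass to the limit.

The semigroup $e^{t\cL_0}$ is contractive on $X$ and preserves positivity and particle number.
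Since $\|I[n]\|_\infty\le\|n\|_1\le\|n\|_X$, the nonlinearity is locally Lipschitz on $X$, and a unique local mild solution exists.
It is nonnegative because $I[n]$ acts as a bounded potential.
Since $\int nI[n]\,dx=0$, we have $\dot R=\Pi-\gamma R$.
The bound $\|I[n]\|_\infty\le R$ and Gronwall's inequality make the solution global.

The Cauchy--Schwarz inequality gives $V\le\|n\|_Xe^{-x/2}$, so Eq.~(\ref{data}) always holds for the initial state with some $x_0$.
It also shows that $V$ is H\"older continuous in $x$ with exponent $1/2$.
The coefficients $A_x$ and $B_x$ are only logarithmically singular at $x$.
Hence step functions lie in the domain of $\cL_0$, Eq.~(\ref{Veq}) holds pointwise, and $V$ is continuously differentiable in $t$.
The same facts justify the integration by parts in Eq.~(\ref{parts}).

\section{Barrier estimates}\label{app:bar}

Let $U(x)=\int_0^xn\,dz=R-V(x)$, $U_r=r-V_r$, and $\sigma_r=\partial_rV_r$.
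Direct calculation gives
\begin{equation}\label{ident}
e^{U_r}=1+(e^r-1)(1-e^{-x}),\qquad \sigma_r=e^{-x-U_r},\qquad V_r\le re^{-x},\qquad U_r\le r\,(x+U_r).
\end{equation}
The third relation follows from the convexity of $V_r$ in $e^{-x}$.
For the fourth, $n_r\le e^r-1$ gives $U_r\le(e^r-1)x$, which is the same as $U_r\le(1-e^{-r})(x+U_r)$.

Define $\Theta_s(x)=\min\{1,e^{(s-x)/2}\}$ and $\Theta=\Theta_{\ell/2}$.
Note that $\kappa\le\ell^2/8$.
For every $n\ge0$ and every $\rho$ obeying Eq.~(\ref{adm}), we show that
\begin{align}
\cJ[\Theta_s](x)&\ge\kappa\,\Theta_s(x) &&\text{for } x\ge s\ge\ell/2,\label{Ba}\\
\cJ[\Theta](x)&\ge\kappa\,[x+U(x)] &&\text{for } x<\ell/2 .\label{Bb}
\end{align}
If $\rho=n_r$, we show in addition that
\begin{equation}\label{Bc}
\cJ[\Theta](x)+\nu(x)\ge\kappa\,\Theta(x)\qquad\text{at every $x$ where } U(x)\ge U_r(x).
\end{equation}

\emph{Proof of Eq.~(\ref{Ba}).}
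Put $\theta=-\partial_x\Theta_s$ and $u=y-z$.
For $z<s$, the integrand of Eq.~(\ref{calJ}) is at least $[1+b(u)]\theta(y)$.
For $z>s$, it is at least
\[
[1+b(u)]\,\theta(y)-b(u)\,e^{u/2}\theta(y)=\frac{\theta(y)}{1+e^{-u/2}} .
\]
Both bounds are nonnegative, so we may discard the pairs with $u>\ell$.
Fix $y\in(x,x+\ell)$.
We claim that the integral over $z$ is at least $\theta(y)\int_{y-\ell}^x(1+e^{-u/2})^{-1}dz$.
For $y\ge\ell$ this holds pointwise.
For $y<\ell$ the claimed bound includes negative $z$, and it suffices to check that
\[
\int_0^s[1+b(u)]\,dz\ge\frac{s}{1-e^{-\ell}}\ge\frac{\ell}{1+e^{-\ell/2}}\ge\int_{y-\ell}^s\frac{dz}{1+e^{-u/2}} .
\]
The middle inequality is $s\ge\ell(1-e^{-\ell/2})$, which holds because $1-e^{-1/2}<1/2$.
The last one uses $y>s$.
Integrating over $y$ gives
\[
\cJ[\Theta_s](x)\ge\int_0^\ell\frac{du}{1+e^{-u/2}}\int_x^{x+u}\theta(y)\,dy=\Theta_s(x)\int_0^\ell\tanh\frac u4\,du=\kappa\,\Theta_s(x).
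\]

\emph{Proof of Eq.~(\ref{Bb}).}
Here $\theta(z)=0$, so all pairs contribute nonnegatively.
Those with $\ell/2<y<\ell$ give at least $(x+U)(1-e^{-\ell/4})$, and $1-e^{-\ell/4}\ge\ell/5\ge\kappa$.

\emph{Proof of Eq.~(\ref{Bc}).}
By Eq.~(\ref{Ba}) we need only consider $x<\ell/2$.
Put $\xi=(1-e^{-x})/(1-e^{-\ell})$, so that $\xi\le(1+e^{-\ell/2})^{-1}<2/3$.
By Eq.~(\ref{ident}),
\[
\nu(x)\ge\int_x^\ell[b(y)-n_r(y)]\,dy=-\ln\xi-U_r(\ell)+U_r(x)=-\ln\big[1-(1-\xi)e^{-U_r(x)}\big]\ge\tfrac13e^{-U_r(x)} .
\]
With Eq.~(\ref{Bb}), this gives $\cJ[\Theta]+\nu\ge\kappa(U_r+e^{-U_r})\ge\kappa$.

\emph{First contact.}
We use these estimates as follows.
Let $Z(x,t)$ be continuous, nonpositive at $t=0$ and at $x=0$, and vanishing as $x\to\infty$ locally uniformly in time.
Let $\zeta=\eta e^{Ct}$ with $\eta,C>0$.
If $Z$ ever reaches $\zeta$, it does so at a first time $t>0$ and at some $0<x<\infty$, and there $\partial_tZ\ge C\zeta$ from the left.
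Suppose that at any such contact we can show $\partial_tZ\le C'\zeta$, with a fixed $C'<C$.
Then no contact occurs, and $\eta\to0$ gives $Z\le0$.

\section{Error of the Bateman--Burgers equation}\label{app:error}

Here $\ell=\eps$, and all implied constants depend only on $M$.
Since $\rho\le1/(4\eps)$ and $b(\eps)\ge1/(2\eps)$, the profile $\rho$ obeys Eq.~(\ref{adm}), and $\nu(x)\ge(\eps-x)_+/(4\eps)$.
For $x<\eps/2$ this gives $\nu\ge1/8\ge\kappa$.
With Eqs.~(\ref{Ba}) and (\ref{Bb}), we obtain
\begin{equation}\label{half}
\cJ[\Theta]+\nu\ge\tfrac12(\kappa\Theta+\nu)\qquad\text{for all }x .
\end{equation}

Put $j_0=\partial_x\rho+\rho+\rho^2$ and $E=J_\rho-\eps^2j_0/2$.
Equations~(\ref{local}) and (\ref{Veq}) give
\[
\partial_tW=-\cJ[W]-\gamma W-E,\qquad W(0,t)=W(x,0)=0 .
\]
To estimate $E$, let $\bar x=(y+z)/2$.
Taylor expansion on $\Omega_x$ gives
\[
j_\rho=\rho(y)\rho(z)+\frac{\rho(y)+\rho(z)}2+\frac{\rho(y)-\rho(z)}2\coth\frac u2
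=j_0(x)+(\bar x-x)\,\partial_xj_0(x)+O(\eps^2e^{-x/2}).
\]
The triangle $z<x<y<z+\eps$ has area $\eps^2/2$, and $\bar x-x$ integrates to zero over it.
For $x<\eps$, the set $\Omega_x$ lacks the part $z<0$, whose area is $(\eps-x)^2/2$.
On that part the two explicit terms are $O(\eps)$, because $j_0(0)=0$.
Since $\kappa\ge\eps^2/9$, we conclude that
\[
|E|\le O\big(\eps^4e^{-x/2}+\eps(\eps-x)_+^2\big)\le C_1\eps^2(\kappa\Theta+\nu).
\]
Take $Z=\pm W-2C_1\eps^2\Theta$.
At a first contact, Eqs.~(\ref{contact}) and (\ref{half}) give $\partial_tZ\le-2C_1\eps^2(\cJ[\Theta]+\nu)+|E|\le0$.
This proves Eq.~(\ref{error}).

It remains to check Eq.~(\ref{M}) for a smooth, compactly supported seed when $\gamma=P=0$.
Following the Cole--Hopf approach~\cite{Shishkov,Canizo}, put
\[
\tau=\eps^2t/2,\qquad \Phi=\exp\int_0^x\rho\,dz\ge1,\qquad \Psi=e^{x/2+\tau/4}\big(\Phi-e^{U_R}\big).
\]
Then $\partial_\tau\Psi=\partial_x^2\Psi$ and $\Psi(0,\tau)=0$.
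Initially, $\Psi$ is a multiple of $\sinh(x/2)$ near $x=0$ and a multiple of $e^{-x/2}$ at large $x$.
Its odd extension therefore has bounded derivatives of all orders, and the heat flow preserves these bounds.
Hence $\rho=\partial_x\Phi/\Phi$ obeys Eq.~(\ref{M}), with $M$ independent of time and of $\eps$.

\section{Proof of the thermalization bound}\label{app:main}

We may assume $F<\infty$.
Then $\gamma R\le F$ and $|\dot R|\le F$ at all times.
Put $h=e^{(x_0-\ell/2)/2}\ge1$ and
\begin{equation}\label{c}
c(t)=h\big[R(0)e^{-\kappa t}+2F/\kappa\big],\qquad\text{so that}\qquad \dot c\le0,\qquad \dot c+\kappa c=2hF .
\end{equation}
Equation~(\ref{data}) gives $V_P\le hF\Theta$.
It suffices to prove $|V-V_R|\le c\,\Theta$.

\emph{Lower bound.}
Take $\rho=n_{R(t)}$, $W=V-V_R$, and $Z=-W-c\Theta$.
Initially $-W\le V_R\le R(0)e^{-x}\le c\Theta$.
At a contact $W<0$, so $U\ge U_R$ and $V\le V_R\le R\Theta$.
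Equations~(\ref{contact}) and (\ref{Bc}) give $\cJ[-W]\ge\kappa c\Theta$.
Since $\sigma_R\le\Theta$,
\[
\partial_tZ=-\cJ[-W]+\gamma V-V_P+\dot R\,\sigma_R-\dot c\,\Theta\le(2F-\kappa c-\dot c)\,\Theta\le0 .
\]

\emph{Upper bound.}
We use a barrier in which the equilibrium part grows as the excess decays:
\begin{equation}
\overline V=\begin{cases}\min\{R,\;c\,e^{(\ell/2-x)/2}\}, & c\ge R,\\[2pt] V_r+c\,\Theta\ \text{ with } r=R-c, & c\le R .\end{cases}
\end{equation}
The two expressions agree when $c=R$.
We have $\overline V(0,t)=R$, $\overline V(x,0)\ge V(x,0)$, and $\overline V\le V_R+c\Theta$.
Take $Z=V-\overline V$ and consider a first contact.
If $c=R$ there, we use an expression that is valid along a sequence of times increasing to the contact time.
There are three cases.

(i) Let $c\ge R$.
Then $\overline V=R\Theta_s$ for some $s\ge\ell/2$.
Since $V\le R$, the contact has $x>s$, where $\overline V=c\Theta$.
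Equations~(\ref{contact}) and (\ref{Ba}), with $\rho=0$, give $J_n\ge\kappa c\Theta$.
Hence $\partial_tZ\le(hF-\kappa c-\dot c)\Theta\le0$.

(ii) Let $c\le R$ and $x\ge\ell/2$.
Take $\rho=n_r$.
Equations~(\ref{contact}) and (\ref{Ba}) give $J_n=\cJ[V-V_r]\ge c\,\cJ[\Theta]\ge\kappa c\Theta$.
Because $0\le\sigma_r\le\Theta$ and $\dot c\le0$,
\[
\partial_t\overline V=\dot R\,\sigma_r+\dot c\,(\Theta-\sigma_r)\ge(\dot c-F)\,\Theta .
\]
Hence $\partial_tZ\le(hF+F-\kappa c-\dot c)\Theta\le0$.

(iii) Let $c\le R$ and $x<\ell/2$, and again take $\rho=n_r$.
Here $\Theta=1$, and the contact condition $V=V_r+c+\zeta$ means that $U=U_r-\zeta$.
Equations~(\ref{contact}) and (\ref{Bb}) give $J_n\ge\kappa c\,(x+U_r-\zeta)$.
The source satisfies $V_P-\gamma V\le\Pi-\gamma R+\gamma U\le\dot R+\gamma U_r$.
Since $0\le1-\sigma_r\le x+U_r$,
\[
\partial_t\overline V=\dot R+(\dot c-\dot R)(1-\sigma_r)\ge\dot R+(\dot c-F)(x+U_r).
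\]
By Eq.~(\ref{ident}), $\gamma U_r\le F(x+U_r)$.
Altogether,
\[
\partial_tZ\le(2F-\kappa c-\dot c)(x+U_r)+\kappa c\,\zeta\le\kappa c(0)\,\zeta .
\]
The first-contact argument now proves Eq.~(\ref{main}).

\emph{Optimality.}
Let $\gamma=P=0$ and $\eps<\infty$.
For a smooth function $f$ with compact support in $x>2\eps$, and a reference with $j_\rho=0$, Eq.~(\ref{calJ}) gives $\frac d{dt}\int f\delta\,dx=\int\delta\,\mathcal Af\,dx$, where
\[
\mathcal Af(x)=\int_0^\eps\Big\{[1+b(u)+n(x-u)][f(x-u)-f(x)]+[b(u)-\rho(x+u)][f(x+u)-f(x)]\Big\}\,du .
\]
Take $f_L=\chi(x/L)\,e^{x/2}$, where $\chi\ge0$ is smooth, is supported in $(1,2)$, and has $\int\chi=1$.
We use the identity $(1+b)(e^{-u/2}-1)+b\,(e^{u/2}-1)=-\tanh(u/4)$.
If the populations of $n$ and $\rho$ above $x$ are $O(e^{-x/2})$, it gives, as $L\to\infty$,
\begin{equation}\label{weyl}
\mathcal Af_L=-\lambda(\eps)f_L+O(e^{x/2}/L)\quad\text{on }[L-\eps,\,2L+\eps],
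\end{equation}
and $\mathcal Af_L=0$ elsewhere.

Start from $n=\frac R2e^{(x_0-x)/2}$ on $(x_0,2L)$, and add the remaining population $Re^{x_0/2-L}$ uniformly on $(x_0,x_0+1)$.
This state obeys Eq.~(\ref{data}).
By Eq.~(\ref{main}), $V=O(e^{-x/2})$ uniformly in $L$ and $t$, so $\int_{L-\eps}^{2L+\eps}e^{x/2}n\,dx=O(L)$.
Equation~(\ref{weyl}) with $\rho=0$ then gives
\[
\int f_Ln(t)\,dx=\tfrac12RL\,e^{x_0/2-\lambda t}+O(1).
\]
On the other hand,
\[
\int f_Ln\,dx=\int V\,\partial_xf_L\,dx\le\big[L/2+O(1)\big]\sup_{L\le x\le2L}e^{x/2}V .
\]
Since $e^{x/2}V_R\to0$ as $x\to\infty$, letting $L\to\infty$ shows that the left side of Eq.~(\ref{sharp}) is at least $e^{x_0/2-\lambda t}$.
For $\eps\le1$, Eq.~(\ref{main}) is the opposite inequality.

\section{Derivation of the relaxation spectrum}\label{app:spec}

For $z<y$ put $p=n_R(z)$, $p'=n_R(y)$, and $p_0=n_R(0)=e^R-1$.
Then $b(y-z)=p'(1+p)/(p-p')$, so
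\[
1+b+p=\frac{p(1+p)}{p-p'},\qquad b-p'=\frac{p'(1+p')}{p-p'},\qquad |d\sigma|=\frac{p(1+p)}{p_0}\,dz .
\]
Substituting these into $j_n=(1+b+p)\,\delta(y)-(b-p')\,\delta(z)+\delta(y)\delta(z)$, we find
\[
j_n\,dz\,dy=\Big[\frac{\psi(\sigma')-\psi(\sigma)}{\sigma-\sigma'}+\psi(\sigma)\psi(\sigma')\Big]|d\sigma\,d\sigma'| .
\]
This is Eq.~(\ref{psi}).
The quadratic form of $-\cL$ is Eq.~(\ref{form}) in the new variable $\sigma$, and $\|\psi\|_2$ is equivalent to $\|\delta\|_X$.

\emph{Lower bound on the gap.}
The linearized equation is $\partial_tW=-\cJ[W]$ with $n=\rho=n_R$ in the coefficients, so Eq.~(\ref{Bc}) holds at every $x$.
For a perturbation of zero mean, the first-contact argument gives $|W|\le\|\delta(0)\|_X\,e^{-\kappa t}\Theta$.
Fix $x$, and let $\psi$ be the indicator of $(0,\sigma(x))$ minus its mean.
Then $\langle\psi,e^{t\cL}\psi\rangle=W(x,t)=O(e^{-\kappa t})$.
The spectral measure of $-\cL$ in this state is therefore supported in $[\kappa,\infty)$.
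Such states span a dense subspace of the functions of zero mean, so $\Lambda\ge\kappa$.

\emph{Upper bound on the gap.}
For $\eps<\infty$, take $\psi=f_L(x(\sigma))$.
Its squared norm is of order $L$, and its mean tends to zero.
With $n=\rho=n_R$ the operator $\mathcal A$ coincides with $\cL$.
Equation~(\ref{weyl}) shows that the Rayleigh quotient tends to $\lambda(\eps)$, so $\Lambda\le\lambda(\eps)$.

For $\eps=\infty$,
\[
\cL\sigma^m=\sum_{i=0}^{m-1}\frac{\sigma^{m-1-i}\,(1-2\sigma^{i+1})}{i+1}=-\Lambda_m\sigma^m+\text{terms of lower degree}.
\]
A symmetric operator that does not raise the degree is diagonal in the orthogonal polynomials, and these are complete.
This recovers Tuck's eigenvalues and proves Eq.~(\ref{harm}).
Since $\mathcal E$ increases with $\eps$, we also have $\Lambda\le\Lambda_1=2$ for every $\eps$.

\emph{Nonlinear decay.}
The quadratic term in Eq.~(\ref{psi}) is $\psi\,I[\delta]$, and
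\[
I[\delta](x)=2W(x)-W(x+\eps)-W((x-\eps)_+).
\]
The energy identity therefore gives $\frac d{dt}\|\psi\|_2^2\le2\,(-\Lambda+4\sup_x|W|)\,\|\psi\|_2^2$.
Both $V$ and $V_R$ lie in $[0,R]$, so Eq.~(\ref{main}) gives $|W|\le R\min\{1,e^{x_0/2-\kappa t}\}$.
The time integral of this bound is $R(x_0+2)/(2\kappa)$, and Eq.~(\ref{chi}) follows.

\emph{Ohmic bath.}
The factor $w(|x-x'|)$ multiplies the integrand of Eq.~(\ref{form}).
The trial function $\psi=\sigma-\frac12$ has $\|\psi\|_2^2=1/12$, and
\[
\mathcal E(\psi)\le\frac{w_1}2\iint(x+x')\,d\sigma\,d\sigma'=w_1\int_0^1x\,d\sigma=w_1\int_0^\infty\sigma\,dx=\frac{w_1R}{e^R-1}.
\]
This proves Eq.~(\ref{ohmic}).

\twocolumngrid
\end{document}
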